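\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Quantum Teleportation with Restricted and Noisy Unitary Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The receiver in quantum teleportation may be able to perform only some unitary corrections, and his environment may disturb them. We find the resulting loss of accuracy, optimized over all shared states and all measurements of the sender, when the receiver keeps one of $N$ particles. For every compact set of corrections in every finite dimension, the least probability of failing to obtain an exact replica is $(h+o(1))/N$, and the least infidelity is $(\lambda+o(1))/N^{2}$. Both constants are given by variational formulas on the set of density matrices, and $\lambda$ includes weak coupling to the environment. If the corrections form a group whose commutant has dimension $k$, the optimal success probability is exactly $N/(N+k-1)$. With three of the four Pauli corrections it is $(N+2)/(N+3)$. For a dephasing environment, $\lambda$ solves an elementary equation.

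\medskip\noindent 03.67.Hk, 03.67.-a, 03.65.Yz.
\end{abstract}

Quantum teleportation was introduced by Bennett et al.\ \cite{bennett} and soon demonstrated with photons \cite{bouw,boschi}. Its last step is a unitary correction, which the receiver chooses according to the sender's message. Wang \cite{wang} stressed that this step needs an apparatus. For one EPR pair and the standard measurement, Ref.~\cite{wang} computes the deviation of the replica when the apparatus becomes correlated with the particle, and concludes that an exact replica requires an implementation free of such correlation.

That conclusion concerns one protocol, however. The parties can adapt to a poor apparatus, in particular by giving the receiver $N$ particles and telling him which one to keep. With phase corrections alone, Knill, Laflamme and Milburn \cite{klm} teleport a qubit with probability $N/(N+1)$. This is optimal within their optical scheme \cite{grudka}, and a deterministic variant has error of order $N^{-2}$ \cite{franson}. With no corrections one has the port-based teleportation of Ishizaka and Hiroshima \cite{ih}, whose optimal success probability in dimension $d$ is $N/(N+d^{2}-1)$ \cite{pitalua,stud}. Its optimal infidelity is of order $N^{-2}$, with a coefficient bounded above by means of a Dirichlet eigenvalue \cite{christandl} and evaluated for $d=2,3$ \cite{ih,yoshida}. For more general corrections, Strelchuk, Horodecki and Oppenheim \cite{sho} gave a sufficient condition for the fidelity to approach one. The work closest to ours is that of Kim and Jeong \cite{kim}, who allow a subset of the Pauli or Weyl corrections and analyze maximally entangled pairs with the square-root measurement. Dephasing of the shared pairs, rather than of the corrections, is studied in \cite{bhati}. To our knowledge, the optimum for a general set of corrections has not been determined, with or without noise. We determine it here to leading order in $N$, and for several families at every $N$.

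Let Alice hold a particle of dimension $d\geq2$ in an unknown state, and let Bob hold particles $B_{1},\dots,B_{N}$ of the same dimension. They may share any state of these particles and a finite system of Alice's. Alice makes one measurement with finitely many outcomes $m$. Each outcome names a particle $i_{m}$ and an element $U_{m}$ of a nonempty compact set $S\subset\mathrm{U}(d)$. Bob attempts $U_{m}$ on that particle and keeps it as the replica. When he attempts $U$, his apparatus performs a channel
\[
\Gamma_{U}(X)=\Tr_{E}\big[V_{U}(X\otimes|E_{0}\rangle\langle E_{0}|)V_{U}^{\dagger}\big],
\]
where $E$ is the environment. We use two measures of performance.

In the first, Alice may announce failure, but on every other outcome the replica must be exact for every input. Only noiseless corrections are useful for this. Indeed, for a successful outcome let $L_{b}$ be Kraus operators from the input to the chosen particle, and let $K_{a}$ be those of Bob's channel. Every vector is an eigenvector of $K_{a}L_{b}$, so $K_{a}L_{b}=c_{ab}I$. Some $c_{ab}$ is nonzero, so all $K_{a}$ are multiples of one operator $L_{b}^{-1}$, and Bob's channel is unitary. The probability of the outcome is also independent of the input. We therefore let $S$ consist of the corrections that Bob performs exactly, and write $P_{N}$ for the supremum of the success probability.

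In the second, no failure is allowed, and $F_{N}$ denotes the supremum of the entanglement fidelity $F$. The average fidelity over pure inputs is $(dF+1)/(d+1)$. Noise in the corrections competes with the finite number of particles when it is of order $N^{-2}$. We therefore let $\Gamma_{U}$ depend on $N$ and assume that, uniformly on $S$,
\begin{equation}
\|\Gamma_{U}-U(\cdot)U^{\dagger}\|=O(N^{-2}),\qquad
F\big(U^{\dagger}\Gamma_{U}(\cdot)U\big)=1-\frac{\ell(U)+o(1)}{N^{2}},
\label{noise}
\end{equation}
with $\ell\geq0$ continuous. Noiseless corrections have $\ell=0$. Noise that does not decrease with $N$ is treated after Eq.~(\ref{final}).

To state the results, let $D$ be the set of $d\times d$ density matrices. Let $T_{1},\dots,T_{d^{2}-1}$ be a basis of the traceless Hermitian matrices with $\Tr T_{a}T_{b}=\delta_{ab}$. A \emph{field} is a function $w(\rho)=\sum_{a}w_{a}(\rho)T_{a}$ whose components are real polynomials on $D$. Writing $\partial_{X}$ for the derivative in the direction $X$, we associate with each correction the divergence
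\[
\dv_{U}w=\sum_{a}\partial_{U^{\dagger}T_{a}U}\,w_{a},
\]
which does not depend on the basis. Define
\begin{align}
h&=\sup_{w:\ w(\rho)\geq-I\text{ on }D}\ \ \min_{\rho\in D,\,U\in S}\ \frac{\dv_{U}w(\rho)}{d},\label{h}\\
\lambda&=\sup_{w}\ \min_{\rho\in D,\,U\in S}\left[\frac{\dv_{U}w(\rho)-\Tr w(\rho)^{2}}{d}+\ell(U)\right].\label{lam}
\end{align}
For the ordinary divergence, expressions of this kind are the classical vector-field formulas for the Cheeger constant and the first Dirichlet eigenvalue \cite{hersch,grieser}. Both constants are nonnegative. They are finite because $\dv_{U}w=\dv_{I}(U^{\dagger}wU)$ and because they are finite for $S=\{I\}$, as the direct calculation in the proof of Theorem 3(i) shows.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $S$ and every $N$, $P_{N}\geq N/(N+h)$. Moreover,}
\[
\lim_{N\to\infty}N(1-P_{N})=h.
\]

\noindent\textbf{Theorem 2.} \emph{For every $S$ and every implementation obeying (\ref{noise}),}
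\[
\lim_{N\to\infty}N^{2}(1-F_{N})=\lambda.
\]

We begin the proofs by describing all protocols. Let the input be half of $|\Phi\rangle=d^{-1/2}\sum_{j}|jj\rangle$, with reference system $R$, and write $\Phi=|\Phi\rangle\langle\Phi|$. Let $J_{m}\geq0$ be the unnormalized state of $RB_{1}\cdots B_{N}$ after outcome $m$. Alice's measurement does not change the state of these systems on average, so
\begin{equation}
\sum_{m}J_{m}=\frac{I_{R}}{d}\otimes\omega,
\label{ns}
\end{equation}
where $\omega$ is Bob's initial state. Conversely, every such family is realizable. If Alice holds a purification of $\omega$, she holds one of the right side of (\ref{ns}), and a measurement on a purification can produce any decomposition into positive operators \cite{hjw}. Equivalently, a protocol is a family of completely positive maps from the input to Bob's particles whose sum is $X\mapsto(\Tr X)\omega$. The $J_{m}$ are their normalized Choi operators.

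For an outcome naming $i$ and $U$, let $\Pi$ project $RB_{i}$ onto $|U\rangle=(I\otimes U^{\dagger})|\Phi\rangle$, and put $\Pi^{\perp}=I-\Pi$. The replica is exact precisely when $J_{m}$ is supported on $\Pi$. With noise, $F=\sum_{m}\Tr J_{m}\Theta_{m}$, where $\Theta=(\mathrm{id}\otimes\Gamma_{U}^{*})(\Phi)$ acts on $RB_{i}$ and $\Gamma_U^*$ is the adjoint map. By (\ref{noise}), $\Theta=\Pi+\Delta/N^{2}$ with $\|\Delta\|=O(1)$ and $\langle U|\Delta|U\rangle=-\ell(U)+o(1)$. Since
\[
\pm(\Pi\Delta\Pi^{\perp}+\Pi^{\perp}\Delta\Pi)\leq\|\Delta\|(\Pi/N+N\Pi^{\perp}),
\]
we obtain, uniformly in the outcome,
\begin{equation}
\pm\Big(I-\Theta-\Pi^{\perp}-\frac{\ell(U)}{N^{2}}\Big)\leq O(N^{-1})\Pi^{\perp}+o(N^{-2}).
\label{theta}
\end{equation}

We first show that no protocol does better than the theorems state. Bounds from no-signalling appear in \cite{pitalua,ishi,christandl}. To make such a bound sharp, we build the observable to which it is applied from an arbitrary field.

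A polynomial $\varphi$ on $D$ of degree at most $r$ determines, for each $n\geq r$, a unique permutation-invariant operator $\varphi^{[n]}$ on $n$ particles with $\Tr\varphi^{[n]}\rho^{\otimes n}=\varphi(\rho)$. It is the average of $\varphi^{[r]}$ over all $r$-element subsets of the particles. We need three properties. The error terms in them are uniform for polynomials of fixed degree with bounded coefficients.

(a) For traceless $X$ acting on $B_{i}$, we have $\Tr_{B_{i}}(X\varphi^{[N]})=N^{-1}(\partial_{X}\varphi)^{[N-1]}$. This follows by differentiating $\Tr\varphi^{[N]}(\rho+tX)^{\otimes N}$ at $t=0$.

(b) In operator norm,
\[
\varphi^{[n]}=I\otimes\varphi^{[n-1]}+O(1/n),\qquad \varphi^{[n]}\psi^{[n]}=(\varphi\psi)^{[n]}+O(1/n).
\]
The reason is that a random $r$-element subset meets a given particle, or an independent such subset, with probability $O(1/n)$.

(c) If $M(\rho)\geq0$ is a polynomial whose values are scalars or operators on $R$, then $M^{[n]}\geq-O(1/n)$. To see this, note that the lowest eigenvalue of $M^{[n]}$ is attained in a state invariant under permutations of the $n$ particles. By the de Finetti theorem \cite[Theorem II.7$'$]{ckmr}, the marginal of such a state on $R$ and $r$ particles is within trace distance $2d^{2}r/n$ of a mixture of states $\xi_{R}\otimes\rho^{\otimes r}$. On these states $M^{[r]}$ has nonnegative expectation.

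Now fix a field $w$ and define on $RB_{1}\cdots B_{N}$ the observable
\[
W=\sum_{a}T_{a}^{T}\otimes w_{a}^{[N]}.
\]
Its norm is bounded in $N$. Since each $T_{a}$ is traceless, (\ref{ns}) gives
\begin{equation}
\sum_{m}\Tr J_{m}W=0.
\label{zero}
\end{equation}
Using $\langle U|A^{T}\otimes B|U\rangle=\Tr(U^{\dagger}AUB)/d$ together with (a) and (b), we find
\begin{align}
\Pi W\Pi&=\frac{1}{dN}\,\Pi\otimes(\dv_{U}w)^{[N-1]},\label{first}\\
\Pi W^{2}\Pi&=\frac{1}{d}\,\Pi\otimes(\Tr w^{2})^{[N-1]}+O(1/N).\label{second}
\end{align}
For (\ref{second}), first replace $w_{a}^{[N]}$ by $I_{B_i}\otimes w_{a}^{[N-1]}$, and then use $\Tr T_{a}T_{b}=\delta_{ab}$.

Suppose that $w\geq-I$, and let $c$ be the minimum in (\ref{h}) for this field. By (c), $W\geq-1-O(1/N)$. By (\ref{first}) and (c), the conditional expectation of $W$ on each successful outcome is at least $(c-O(1/N))/N$. For a protocol with success probability $p$, Eq.~(\ref{zero}) thus gives
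\[
p\,\frac{c-O(1/N)}{N}\leq(1-p)\big(1+O(1/N)\big).
\]
Hence $\liminf N(1-P_{N})\geq c$, and so $\liminf N(1-P_{N})\geq h$. If $w$ is affine, $\dv_{U}w$ is constant in $\rho$ and the argument has no error terms:
\begin{equation}
\dv_{U}w\geq dc\ \text{ on }S\ \text{ and }\ W\geq-b\quad\Longrightarrow\quad cP_{N}\leq Nb(1-P_{N}).
\label{affine}
\end{equation}

Next let $w$ be any field, and let $c$ be the minimum in (\ref{lam}). Expanding $(\Pi^{\perp}+W\Pi/N)^{\dagger}(\Pi^{\perp}+W\Pi/N)\geq0$ gives
\[
\Big(1+\frac{\|W\|}{N}\Big)\Pi^{\perp}+\frac{W}{N}\ \geq\ \frac{\Pi W\Pi}{N}-\frac{\Pi W^{2}\Pi}{N^{2}}\ \geq\ \frac{c-\ell(U)-O(1/N)}{N^{2}}\,\Pi.
\]
The last step uses (\ref{first}), (\ref{second}) and (c). Substituting $\Pi=I-\Pi^{\perp}$ on the right and applying (\ref{theta}), we get
\begin{equation}
\big(1+O(1/N)\big)(I-\Theta)+\frac{W}{N}\geq\frac{c-o(1)}{N^{2}},
\label{final}
\end{equation}
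with the same scalar coefficients for all outcomes. Take the trace against $J_{m}$ and sum over $m$. The term in $W$ disappears by (\ref{zero}), and $\liminf N^{2}(1-F_{N})\geq\lambda$ follows.

For a fixed non-unitary channel, $\Theta$ on $RB_i$ has trace one and rank at least two. Then $I-\Theta$ is bounded below by a positive constant, and (\ref{final}) holds for large $N$. Giving Bob finitely many additional corrections with fixed noise therefore does not change the limit in Theorem 2.

We turn to the construction of protocols, beginning with Theorem 1. Fix $N$. On the finite-dimensional space of fields of degree at most $N$, consider the linear functionals
\[
w\longmapsto\frac{1}{d}\dv_{U}w(\rho)+h\langle\psi|w(\rho')|\psi\rangle,
\]
where $U\in S$, $\rho,\rho'\in D$, and $\psi$ is a unit vector. They form a compact set, and we claim that its convex hull contains zero.

Otherwise, separation gives a field $w\neq0$ on which all of them are positive. Let $-b$ be the least eigenvalue that $w$ takes on $D$. Since $w$ is traceless, $b>0$. Then $w/b\geq-I$ and $\min\dv_{U}(w/b)/d>h$, which contradicts (\ref{h}).

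There is therefore a finitely supported distribution of $(U,\rho,\rho',\psi)$ under which the functional has mean zero. Apply this to $w=\varphi X$, with $X$ traceless and Hermitian, and let $\varphi$ run through the real and imaginary parts of the entries of $\rho^{\otimes N}$. We have $\dv_{U}(\varphi X)=\partial_{U^{\dagger}XU}\varphi$. It follows that the completely positive map
\begin{equation}
X\longmapsto\E\sum_{i=1}^{N}(U^{\dagger}XU)_{B_{i}}\otimes\rho^{\otimes(N-1)}+dh\,\E\big[\langle\psi|X|\psi\rangle\,\rho'^{\otimes N}\big]
\label{protocol}
\end{equation}
vanishes on traceless matrices. It is thus $\Tr X$ times a fixed positive operator, whose trace is $N+h$, as one sees by putting $X=I/d$. After division by $N+h$, it satisfies the condition for a protocol. Each term of the first sum is an outcome on which $U$ restores the input exactly at $B_{i}$, and the last term is the failure outcome. The success probability is $N/(N+h)$. This completes the proof of Theorem 1.

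For Theorem 2, write the minimum in (\ref{lam}) as a minimum over probability measures on $D\times S$. These form a weakly compact convex set. The objective is continuous and affine in the measure, and concave and $C^1$-continuous in $w$. By the minimax theorem \cite{sion}, there is a random pair $(\rho,U)$ such that
\[
\E\dv_{U}w(\rho)-\E\Tr w(\rho)^{2}\leq d\lambda_{0}\quad\text{for all }w,\qquad\lambda_{0}=\lambda-\E\ell(U).
\]
Rescaling $w$ gives $(\E\dv_{U}w)^{2}\leq4d\lambda_{0}\,\E\Tr w^{2}$. The Riesz representation theorem then provides a traceless Hermitian function $G(\rho)$ with $\E\Tr G^{2}\leq4d\lambda_{0}$ and
\begin{equation}
\E\,\partial_{U^{\dagger}XU}\varphi(\rho)=\E\big[\Tr(XG)\,\varphi(\rho)\big]
\label{score}
\end{equation}
for all traceless $X$ and all polynomials $\varphi$.

We smooth this distribution. Fix $0<s<1$. Let $\xi\in D$ be independent of $(\rho,U)$, with probability density $\chi^{2}$, where $\chi$ is smooth and compactly supported in the interior of $D$. Put $\tau=(1-s)\rho+s\xi$ and $G'=G/(1-s)$. Equation (\ref{score}) at fixed $\xi$, and integration by parts in $\xi$, give respectively
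\begin{equation}
\E(\partial_{U^{\dagger}XU}\varphi)(\tau)=\E\big[\Tr(XG')\varphi(\tau)\big],\qquad
\E(\partial_{I/d-\tau}\varphi)(\tau)=\E\big[g\,\varphi(\tau)\big].
\label{parts}
\end{equation}
Here
\[
g=d^{2}-1-\frac{2}{s}\,\frac{(\partial_{I/d-\tau}\chi)(\xi)}{\chi(\xi)}
\]
is square integrable. None of these random variables depends on $N$.

Consider the channel
\[
\mathcal{M}(X)=\frac{1}{N}\,\E\sum_{i=1}^{N}(U^{\dagger}XU)_{B_{i}}\otimes\tau^{\otimes(N-1)}.
\]
All its branches can be corrected exactly, but it need not obey (\ref{ns}). Let $X_{0}$ be the traceless part of $X$, and decompose
\[
U^{\dagger}XU=(\Tr X)\tau+(\Tr X)(I/d-\tau)+U^{\dagger}X_{0}U.
\]
Applying (\ref{parts}) to the entries of $\tau^{\otimes N}$ gives
\[
\mathcal{M}(X)=\E\big[\Tr(XQ)\,\tau^{\otimes N}\big],\qquad Q=I+\frac{gI+G'}{N}.
\]

The matrix $Q$ need not be positive, so we modify it on a rare event. Fix $0<\epsilon<1/4$ and put $y=|g|+\|G'\|$. Let $\tilde{Q}=Q$ if $y\leq\epsilon N$, and $\tilde{Q}=(1+y/N)I$ otherwise. Then $\tilde{Q}\geq Q$ and $\tilde{Q}>0$. Replacing $Q$ by $\tilde{Q}$ adds to $\mathcal{M}$ one completely positive branch, of weight
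\[
\beta=\frac{\E\Tr(\tilde{Q}-Q)}{d}\leq\frac{2\,\E\big[y^{2}\mathbf{1}_{y>\epsilon N}\big]}{\epsilon N^{2}}=o(N^{-2}).
\]
Put $t=\Tr\tilde{Q}/d$, so that $\E t=1+\beta$, and compare the two states
\[
C=\frac{\E[\tilde{Q}^{T}\otimes\tau^{\otimes N}]}{d(1+\beta)},\qquad
C'=\frac{I}{d}\otimes\frac{\E[t\,\tau^{\otimes N}]}{1+\beta}.
\]
The first is the normalized Choi operator of the enlarged map, and the second has the form required by (\ref{ns}).

The root fidelity $f=\|\sqrt{C}\sqrt{C'}\|_{1}$ is jointly concave and homogeneous \cite{watrous}, so
\[
(1+\beta)f\geq\frac1d\,\E\Big[\sqrt{t}\,\Tr\sqrt{\tilde{Q}}\Big].
\]
When $y>\epsilon N$, the bracket equals $dt$. Otherwise $\tilde{Q}=tI+G'/N$ with $|t-1|\leq\epsilon$ and $\Tr G'=0$. Expanding the square root then shows that the bracket is at least $dt-(1+O(\epsilon))\Tr G'^{2}/(8N^{2})$. Therefore
\begin{equation}
1-f\leq\frac{(1+O(\epsilon))\,\lambda_{0}}{2(1-s)^{2}N^{2}}.
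\label{fid}
\end{equation}

By Carath\'{e}odory's theorem, $\mathcal{M}$ is a finite mixture of maps $X\mapsto(U^{\dagger}XU)_{B_{i}}\otimes\tau^{\otimes(N-1)}$, which can be chosen so that the mean of $\ell(U)$ is unchanged. Assign an arbitrary particle and correction to the added branch. This decomposes $C$ into finitely many operators $C_{m}\geq0$, with $\sum_{m}\Tr C_{m}\Pi_{m}^{\perp}\leq\beta$.

Uhlmann's theorem \cite{watrous} gives an extension of $C'$ whose root fidelity with $\sum_{m}|m\rangle\langle m|\otimes C_{m}$ is $f$. Dephasing the label $m$ cannot lower this fidelity. We may thus take the extension to be $\sum_{m}|m\rangle\langle m|\otimes J_{m}$ with $\sum_{m}J_{m}=C'$, and these $J_{m}$ form a protocol. Put $\delta=\sum_{m}\Tr J_{m}\Pi_{m}^{\perp}$. Monotonicity of the fidelity under measurement of the projector $\sum_{m}|m\rangle\langle m|\otimes\Pi_{m}$ gives
\[
\arcsin\sqrt{\delta}\leq\arccos f+\arcsin\sqrt{\beta}.
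\]
By (\ref{fid}), $\limsup N^{2}\delta\leq(1+O(\epsilon))\lambda_{0}/(1-s)^{2}$. Since $f\to1$, the two distributions of $m$ approach each other in total variation, and $\sum_{m}\ell(U_{m})\Tr J_{m}\to\E\ell(U)$. Equation (\ref{theta}) now yields
\[
\limsup_{N\to\infty}N^{2}(1-F_{N})\leq\frac{(1+O(\epsilon))\lambda_{0}}{(1-s)^{2}}+\E\ell(U).
\]
Letting $\epsilon$ and $s$ tend to zero completes the proof of Theorem 2.

The theorems say exactly when Bob's limitations are harmless. Suppose that some mixture of the maps $X\mapsto U^{\dagger}XU$, $U\in S$, is completely depolarizing. The same mixture of the divergences vanishes, so $h=0$ and $P_{1}=1$. If there is no such mixture, separation gives a linear map $L$ on traceless Hermitian matrices for which the field $L(\rho-I/d)$ has positive divergence for all $U\in S$. Small multiples of this field show that $h>0$ and $\lambda>0$. As $P_{N}$ is nondecreasing, $P_{N}<1$ for every $N$. The completely depolarizing channel has Kraus rank $d^{2}$. Hence, with fewer than $d^{2}$ exact corrections, no finite number of particles permits an exact replica with certainty.

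In the following cases the answer is explicit.

\medskip\noindent\textbf{Theorem 3.} \emph{(i) Let $S$ be a closed subgroup of $\mathrm{U}(d)$. Let $\mathcal{A}$ be the algebra of matrices commuting with $S$, and put $k=\dim\mathcal{A}$. For every $N$,}
\begin{equation}
P_{N}=\frac{N}{N+k-1}.
\label{group}
\end{equation}
\emph{If $k>1$ and $\ell=0$, then $\lambda=\lambda_{1}(K)/d$, where $\lambda_{1}(K)$ is the first Dirichlet eigenvalue of the convex body $K=D\cap\mathcal{A}$ in the Hilbert--Schmidt metric.}

\emph{(ii) Equation (\ref{group}) also holds for $S=\{U:|\Tr U|^{2}\geq k\}$, for every real $k\in[1,d^{2}]$.}

\emph{(iii) For $S=\{\sigma_{x},\sigma_{y},\sigma_{z}\}$, $P_{N}=(N+2)/(N+3)$ for every $N$.}

\emph{(iv) Let $S=\{I,\sigma_{x},\sigma_{y},\sigma_{z}\}$, with $I$ and $\sigma_{z}$ exact. Let $\sigma_{x}$ and $\sigma_{y}$ be followed by the coupling $|j\rangle|E_{0}\rangle\mapsto|j\rangle|E_{j}\rangle$, $j=0,1$, where $\langle E_{0}|E_{1}\rangle=1-2a/N^{2}$ and $a\geq0$ is fixed. Then $\lambda$ is the unique solution in $[0,\pi^{2}/4)$ of}
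\begin{equation}
2\lambda=a\cos^{2}\sqrt{\lambda}.
\label{cross}
\end{equation}

To prove (i), let $\mathcal{T}$ be the Haar average of $X\mapsto U^{\dagger}XU$ over $S$. It is a unital channel, it is the orthogonal projection onto $\mathcal{A}$, and $\mathcal{T}(U^{\dagger}XU)=\mathcal{T}(X)$ for $U\in S$. The case $k=1$ was settled above, so assume $k>1$. On $K$, which has dimension $k-1$, the Haar average of $\dv_{U}w$ is the ordinary divergence of $u=\mathcal{T}w$.

If $w\geq-I$, then $(I+u)/d\in K$. By convexity, $\langle u/d,n\rangle\leq\langle\rho-I/d,n\rangle$ at each boundary point $\rho$ with outward normal $n$. The divergence theorem gives
\[
\frac{1}{d}\int_{K}\dv u\leq\int_{\partial K}\langle\rho-I/d,n\rangle=(k-1)\operatorname{vol}K.
\]
So $h\leq k-1$, and Theorem 1 gives one inequality in (\ref{group}). For the other, take $w=d\,\mathcal{T}\rho-I$. Then $\dv_{U}w=d(k-1)$ on $S$. The identity $\sum_{a}T_{a}^{T}\otimes T_{a}=d\Phi-I/d$ shows that
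\begin{equation}
W=\frac{d^{2}}{N}\sum_{j=1}^{N}(\mathrm{id}\otimes\mathcal{T})(\Phi)_{RB_{j}}-I\ \geq\ -I,
\label{linear}
\end{equation}
and (\ref{affine}) applies with $c=k-1$ and $b=1$.

For $\lambda$, note that $|u|^{2}\leq\Tr w^{2}$. If $\phi$ is smooth and compactly supported in the interior of $K$, with $\int\phi^{2}=1$, then
\[
\min_{K}(\dv u-|u|^{2})\leq\int\big(-2\phi\,u\cdot\nabla\phi-|u|^{2}\phi^{2}\big)\leq\int|\nabla\phi|^{2}.
\]
Thus $d\lambda\leq\lambda_{1}(K)$. Conversely, let $\phi>0$ be the first Dirichlet eigenfunction of a slight dilation $K'$ of $K$ about $I/d$. Put $u=-\nabla\log\phi$ and $w(\rho)=u(\mathcal{T}\rho)$. Then $\dv_{U}w-\Tr w^{2}=\lambda_{1}(K')$ for all $\rho\in D$ and $U\in S$. Approximating $w$ by polynomials in the $C^{1}$ norm and shrinking $K'$ to $K$ proves (i).

For (ii), the field $d\rho-I$ has $\dv_{U}w=d(|\Tr U|^{2}-1)$, and (\ref{linear}) holds with $\mathcal{T}=\mathrm{id}$. This gives the upper bound on $P_N$. Next choose $U$ with $|\Tr U|^{2}=k$. By Schur's lemma, the average of the divergences over the conjugates of $U$ is $\frac{k-1}{d^{2}-1}\dv_{I}$. The bound $h\leq d^{2}-1$ for the trivial group then gives $h\leq k-1$ for $S$, and Theorem 1 applies.

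For (iii), the field $I-2\rho$ has $\dv_{U}w=2$ on $S$, and $W=I-(4/N)\sum_{j}\Phi_{RB_{j}}$. A rotation of $R$ turns $\sum_{j}\Phi_{RB_{j}}$ into $N/4-\mathbf{s}_{R}\cdot\sum_{j}\mathbf{s}_{j}$, where the $\mathbf{s}$ are spin operators. By addition of angular momenta, its largest eigenvalue is $(N+1)/2$. So (\ref{affine}) holds with $c=1$ and $b=(N+2)/N$, which gives $P_{N}\leq(N+2)/(N+3)$.

To attain this value, take $U$ uniform on $S$ and, independently, $\rho$ uniform on the Bloch ball. For traceless $X$ we have $\E\,U^{\dagger}XU=-X/3$. By the divergence theorem, the first term of (\ref{protocol}) then equals
\[
-2\,\E\big[\langle\psi|X|\psi\rangle\,|\psi\rangle\langle\psi|^{\otimes N}\big]=-\frac{2\,\Sigma_N\sum_{i}X_{B_{i}}}{(N+1)(N+2)}.
\]
Here $\psi$ is a uniformly random pure state and $\Sigma_N$ projects onto the symmetric subspace. The equality uses $\E|\psi\rangle\langle\psi|^{\otimes(N+1)}=\Sigma_{N+1}/(N+2)$. The optimal cloning channel \cite{werner} is
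\[
\mathcal{C}(X)=\frac{2}{N+1}\,\Sigma_N(X\otimes I)\Sigma_N=\frac{2\,\Sigma_N\sum_{i}X_{B_{i}}}{N(N+1)}.
\]
Using $\frac{N}{N+2}\mathcal{C}$ as the failure term in (\ref{protocol}) therefore makes the sum vanish on traceless matrices. Success and failure have weights $N$ and $N/(N+2)$, which proves (iii).

In (iv), $\ell=0$ on $I,\sigma_{z}$ and $\ell=a$ on $\sigma_{x},\sigma_{y}$. Let a field have minimum $c>0$ in (\ref{lam}). Restrict it to the states $(I+z\sigma_{z})/2$ and put $u(z)=\Tr(\sigma_{z}w)/2$. Averaging over each of the two pairs of corrections gives
\begin{equation}
u'-u^{2}\geq c,\qquad-u'-u^{2}+a\geq c\qquad(-1\leq z\leq1).
\label{riccati}
\end{equation}
By the first inequality, $\arctan(u/\sqrt{c})$ increases by at least $2\sqrt{c}$ on this interval. Hence $\sqrt{c}<\pi/2$, and $|u|\geq\sqrt{c}\tan\sqrt{c}$ at one endpoint. Adding the two inequalities at that endpoint gives $a\geq2c/\cos^{2}\sqrt{c}$. The right side is increasing in $c$, so $c$ is at most the root of (\ref{cross}).

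Conversely, let $c$ be that root, and take $w=u(z)\sigma_{z}$ with $z=\Tr\rho\sigma_{z}$ and $u=\sqrt{c}\tan(\sqrt{c}\,z)$. For this function the bracket in (\ref{lam}) equals one of the two left sides in (\ref{riccati}), and both inequalities hold. Polynomial approximation finishes the proof of Theorem 3.

Part (iv) uses the coupling considered in \cite{wang}. The standard protocol has infidelity $a/(2N^{2})$ in this model, and the best protocol without bit flips has coefficient $\pi^{2}/4$ by (i). For every $a>0$, the optimum (\ref{cross}) is strictly smaller than both $a/2$ and $\pi^2/4$, and it approaches them for small and large $a$, respectively.

Equation (\ref{group}) contains the success probabilities of \cite{bennett}, \cite{klm} and \cite{pitalua,stud} as the cases $k=1$, $2$ and $d^{2}$. For $S=\{I\}$ and $d=2$, part (i) gives $\lambda=\pi^{2}$, in agreement with \cite{ih}. Multiplying $S$ on the right by a fixed unitary does not change $P_{N}$, since the rotation can be absorbed in the shared state. Parts (i) and (iii) therefore cover every subset of the qubit Pauli corrections in \cite{kim}. With one, two, three and four of them, the optimal success probabilities are
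\[
\frac{N}{N+3},\qquad\frac{N}{N+1},\qquad\frac{N+2}{N+3},\qquad1.
\]
Remarkably, the third correction does not improve the leading term of the failure probability.

Groups arise naturally from conservation laws, by the familiar argument of Wigner, Araki and Yanase \cite{way}. Suppose that a finite apparatus performs $U$ exactly, through an interaction that conserves $L\otimes I+I\otimes L_{E}$. Its final state does not depend on the input, so $U^{\dagger}LU-L$ is a multiple of $I$, and taking the trace shows that it is zero. Conversely, a unitary that commutes with $L$ conserves it unaided. The exact corrections are thus the unitaries commuting with all conserved quantities. Then (\ref{group}) holds with $k$ equal to the dimension of the unital algebra that these quantities generate, however large the apparatus is.

Reference \cite{wang} attributes the loss of accuracy to the no-cloning theorem \cite{wz}. The derivation above locates it in the no-signalling condition (\ref{ns}), which is the only constraint on Alice. That condition allows perfect teleportation whenever Bob's exact corrections can average to complete depolarization, and no copy of the input is left behind. Otherwise it forces the losses $h/N$ and $\lambda/N^{2}$. Cloning does appear in the optimal protocol of (iii), whose failure outcome leaves Bob with $N$ optimal approximate clones.

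In summary, we have determined the leading loss of accuracy caused by an arbitrary compact set of available unitary transformations, both for exact replicas and for deterministic teleportation with weakly noisy corrections. The bounds hold for all shared states and measurements, and they are attained. The limits are taken at fixed dimension, with Bob correcting a single selected particle. For a general set, the exact optimum at finite $N$ remains open.

\begin{thebibliography}{99}
\bibitem{bennett} C. H. Bennett, G. Brassard, C. Cr\'{e}peau, R. Jozsa, A. Peres and W. K. Wootters, Phys. Rev. Lett. \textbf{70}, 1895 (1993).
\bibitem{bouw} D. Bouwmeester et al., Nature \textbf{390}, 575 (1997).
\bibitem{boschi} D. Boschi et al., Phys. Rev. Lett. \textbf{80}, 1121 (1998).
\bibitem{wang} Z.-C. Wang, \emph{The Unitary Transformation in Quantum Teleportation}, arXiv preprint (April 2006).
\bibitem{klm} E. Knill, R. Laflamme and G. J. Milburn, Nature \textbf{409}, 46 (2001).
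\bibitem{grudka} A. Grudka and J. Mod{\l}awska, arXiv:0707.0759.
\bibitem{franson} J. D. Franson et al., Phys. Rev. Lett. \textbf{89}, 137901 (2002).
\bibitem{ih} S. Ishizaka and T. Hiroshima, Phys. Rev. Lett. \textbf{101}, 240501 (2008); Phys. Rev. A \textbf{79}, 042306 (2009).
\bibitem{pitalua} D. Pital\'{u}a-Garc\'{\i}a, arXiv:1206.4836.
\bibitem{stud} M. Studzi\'{n}ski, S. Strelchuk, M. Mozrzymas and M. Horodecki, arXiv:1612.09260; M. Mozrzymas, M. Studzi\'{n}ski, S. Strelchuk and M. Horodecki, arXiv:1707.08456.
\bibitem{christandl} M. Christandl, F. Leditzky, C. Majenz, G. Smith, F. Speelman and M. Walter, Commun. Math. Phys. \textbf{381}, 379 (2021).
\bibitem{yoshida} S. Yoshida, Y. Koizumi, M. Studzi\'{n}ski, M. T. Quintino and M. Murao, arXiv:2408.11902; S. Yoshida, H. Yoshida and M. Murao, arXiv:2509.20608.
\bibitem{sho} S. Strelchuk, M. Horodecki and J. Oppenheim, Phys. Rev. Lett. \textbf{110}, 010505 (2013).
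\bibitem{kim} H. E. Kim and K. Jeong, arXiv:2403.04315.
\bibitem{bhati} R. S. Bhati, M. Studzi\'{n}ski and J. K. Korbicz, arXiv:2602.16513.
\bibitem{hersch} J. Hersch, Z. Angew. Math. Phys. \textbf{11}, 387 (1960); M. H. Protter, Ann. Math. \textbf{71}, 423 (1960).
\bibitem{grieser} D. Grieser, Arch. Math. \textbf{87}, 75 (2006).
\bibitem{hjw} L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A \textbf{183}, 14 (1993).
\bibitem{ishi} S. Ishizaka, arXiv:1506.01555.
\bibitem{ckmr} M. Christandl, R. K\"{o}nig, G. Mitchison and R. Renner, Commun. Math. Phys. \textbf{273}, 473 (2007), arXiv:quant-ph/0602130.
\bibitem{sion} M. Sion, Pacific J. Math. \textbf{8}, 171 (1958).
\bibitem{watrous} J. Watrous, \emph{The Theory of Quantum Information} (Cambridge University Press, 2018), Sec.~3.2.
\bibitem{werner} R. F. Werner, Phys. Rev. A \textbf{58}, 1827 (1998).
\bibitem{way} H. Araki and M. M. Yanase, Phys. Rev. \textbf{120}, 622 (1960); M. Ozawa, Phys. Rev. Lett. \textbf{89}, 057902 (2002).
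\bibitem{wz} W. K. Wootters and W. H. Zurek, Nature \textbf{299}, 802 (1982).
\end{thebibliography}

\end{document}
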